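\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\U}{\mathsf U}
\newcommand{\Bor}{\mathsf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\ch}{\operatorname{ch}}

\title[Irreducibility of diagram characters]{Irreducibility of diagram characters and prime factorization of flagged Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Han, Ma, and Sun showed that every factorization of a dual flagged
Weyl character into diagram characters comes from grouping the
components of a graph on the columns. We remove the restriction on
the factors. For an arbitrary diagram, each component spanning at
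least three rows has an absolutely irreducible character, up to a
monomial, provided that the diagram avoids an explicit arithmetic
coincidence. This yields a necessary and sufficient three-row criterion
for irreducibility on all sets of rows, and shows that almost all
diagram characters are irreducible up to a monomial. For modules no
hypothesis is needed: the components give the unique prime tensor
factorization of every flagged Weyl module among all modules for the
Borel group.
\end{abstract}
\maketitle

\section{Introduction}

The dual character $\chi_D$ of the flagged Weyl module of a diagram
$D$ generalizes both Schubert polynomials and key polynomials;
see~\cite{FMS}. Fan and Guo~\cite{FG}, in these two cases, and Lin,
Peng, and Sun~\cite{LPS}, in general, decided when $\chi_D$ is the
product of the characters of its columns. Han, Ma, and
Sun~\cite[Corollary~3.5]{HMS} then found all factorizations of $\chi_D$
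into diagram characters. They deduced a ten-pattern criterion for a
Schubert polynomial to be a product of keys. Their argument reads off
columns from each factor, so it applies only to factors that are
themselves diagram characters. We ask whether their finest
factorization can be refined when arbitrary polynomials, or arbitrary
modules, are allowed as factors.

A \emph{diagram} on the rows $[n]=\{1,\ldots,n\}$ is a finite multiset
of subsets of $[n]$, called \emph{columns}. We write columns as binary
words, so that $0101=\{2,4\}$, and let $*$ stand for any word, possibly
empty. A pair $i<j$ is a \emph{root} of a column $A$ if $i\notin A$ and
$j\in A$. Let $m_{ij}=m_{ij}(D)$ count the columns of $D$ with this
root, and call $(i,j)$ a root of $D$ if $m_{ij}>0$. A column without
roots is \emph{trivial}; it only multiplies $\chi_D$ by a monomial.
Join two nontrivial columns when they share a root. This is the
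interaction graph of~\cite{HMS}, and its connected components are the
\emph{components} of $D$. Up to a monomial, $\chi_D$ is the product of
their characters. The \emph{span} of a component is the smallest
interval containing its roots. For $S\subseteq[n]$, the diagram $D|S$
is obtained by keeping only the rows in $S$.

The character of a component may be reducible. If the span has two
rows, it is a monomial times a binary form. There are also examples
with larger spans, such as
\begin{align*}
 \chi_{(011,\,001)}&=(x_1+x_2)(x_1+x_3)(x_2+x_3),\\
 \chi_{(0101,\,0001)}&=(x_1+x_2)
 \bigl(x_1x_2+(x_1+x_2)(x_3+x_4)+x_3^2+x_3x_4+x_4^2\bigr).
\end{align*}
We show that every such example contains the following configuration.
An interval $[i,j]$ with $j\ge i+2$ is \emph{right resonant} if
\begin{enumerate}
\item[(R1)] the word $010^{j-i-2}1$ occurs in $D|[i,j]$, and no other
word of the form $01{*}1$ does;
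\item[(R2)] no word of the form $10{*}1$ occurs in $D|[i,j]$;
\item[(R3)] $\gcd(m_{i,i+1}+1,\ m_{i+1,j}+1)>1$.
\end{enumerate}
The \emph{dual} of a diagram is obtained by reversing and complementing
every word. An interval is \emph{resonant} if it is right resonant, or
if its mirror image is right resonant in the dual diagram.

\begin{theorem}\label{thm:main}
Let $D$ be a diagram with no resonant interval. Then the character of
every component spanning at least three rows is a monomial times an
irreducible polynomial in $\CC[x_1,\ldots,x_n]$.
\end{theorem}

This determines the irreducible factorization of $\chi_D$ for all such
diagrams. For example, the columns $0011$, $0101$, $0110$, $1001$,
$1010$, with any positive multiplicities, give a monomial times an
irreducible polynomial. Since resonance is visible on three rows, we
also obtain an exact criterion.

\begin{theorem}\label{thm:local}
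For a diagram $D$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $S\subseteq[n]$, the character of each component of
$D|S$ spanning at least three rows is a monomial times an irreducible
polynomial over $\CC$.
\item[(ii)] The same holds for every $S$ with $|S|=3$.
\item[(iii)] There are no rows $i<j<k$ in which both $011$ and $001$
occur, at most one of $010$ and $101$ occurs, and
$\gcd(m_{ij}+1,m_{jk}+1)>1$.
\end{enumerate}
\end{theorem}

For the modules themselves, resonance creates no new factors. Let
$\Bor$ be the group of invertible upper triangular complex matrices.
A \emph{twist} of a $\Bor$-module is its tensor product with a
one-dimensional module.

\begin{theorem}\label{thm:tensor}
Let $D$ be any diagram, and suppose that its flagged Weyl module is
isomorphic to $V\otimes V'$ for rational $\Bor$-modules $V,V'$. Then the
components of $D$ can be divided into two groups whose flagged Weyl
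modules are twists of $V$ and $V'$. Thus the components give the unique
factorization into prime tensor factors, up to order and twists.
\end{theorem}

The closest earlier irreducibility results concern Schur polynomials,
which are the characters of the diagrams with columns $0^k1^{n-k}$.
Dvornicich and Zannier~\cite{DZ} and Rajan~\cite{Rajan} proved that a
nonconstant $s_\lambda(x_1,\ldots,x_n)$ with $n\ge3$ and $\lambda_n=0$
is irreducible when the numbers $\lambda_i+n-i$ have greatest common
divisor $1$. Two ideas below come from the study of Weyl characters.
One is to compare the first coefficients of a factorization in a single
variable, as in~\cite{Rajan,RajanTensor}. The other is to take
logarithms, as Venkatesh and Viswanath~\cite{VV} do. In place of the
Weyl character formula, we use relations among minors.

We do not determine the polynomial factors of $\chi_D$ when $D$ has a
resonant interval. On four or more rows a resonant interval need not
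produce a factor, and for Schur polynomials the criterion
of~\cite{DZ,Rajan} is sharper than Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} collects constraints on an arbitrary factor.
Sections~\ref{sec:one} and~\ref{sec:last} compute how a character
differs from a product in two situations. Section~\ref{sec:irred}
combines these computations in an induction on the number of rows and
proves Theorems~\ref{thm:main} and~\ref{thm:local}.
Section~\ref{sec:tensor} proves Theorem~\ref{thm:tensor}.

\section{Rows, roots, and factors}\label{sec:prelim}

We write $P+Q$ for the multiset union of two diagrams, and $P-A$ for
the result of removing one copy of a column. Put
\[
 [m]_t=1+t+\cdots+t^{m-1},\qquad t_k=x_k/x_{k+1},\qquad
 \tau=x_1/x_n=t_1\cdots t_{n-1}.
\]

\subsection{Minors on the unitriangular group}
Let $\U$ be the upper unitriangular group and $Y=(y_{ij})$ its generic
element. The minor $\Delta_A^X$ of $Y$ with rows $X$ and columns $A$ is
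nonzero exactly when $|X\cap[k]|\ge|A\cap[k]|$ for all $k$. Let $M_A$ be
the span of the minors $\Delta_A^X$, and let
\[
 M_D=\prod_{A\in D}M_A\subseteq\CC[\U]
\]
be the span of their products. These spaces contain $1$ and are stable
under $\Bor$, with $\U$ acting by left translation and the diagonal
matrices by conjugation. Give $y_{ij}$ the weight $x_i/x_j$, and write
$\ch$ for graded dimension. By~\cite[Lemma~3.2]{HMS}, $M_D$ is a twist
of the flagged Weyl module, and
\[
 f_D:=\ch M_D=\chi_D\Big/\prod_{A\in D}\prod_{i\in A}x_i.
\]
This is a polynomial in $t_1,\ldots,t_{n-1}$ with constant term $1$.
It is irreducible exactly when $\chi_D$ is a monomial times an
irreducible polynomial other than a variable. A \emph{factor} of $f_D$
always means a divisor in $\CC[t_1,\ldots,t_{n-1}]$ with constant term~$1$.

Let $w_0$ be the antidiagonal permutation matrix. By Jacobi's identity
for complementary minors, the automorphism
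$Y\mapsto w_0(Y^{-1})^{\mathsf T}w_0$ of $\U$ exchanges $M_D$ with the
module of the dual diagram, and $t_k$ with $t_{n-k}$. Every statement
below therefore has a dual.

For $S\subseteq[n]$, let $\U_S$ be the subgroup whose off-diagonal
entries are supported on $S\times S$, and put $\U_{ij}=\U_{\{i,j\}}$.
Restriction of functions to $\U_S$ maps $M_D$ onto $M_{D|S}$. Let
$\cA_D$ be the algebra generated by $M_D$.

\begin{lemma}\label{lem:algebra}
The algebra $\cA_D$ consists of the functions invariant under right
translation by every $\U_{ij}$ with $m_{ij}=0$, and
\[
 \ch\cA_D=\prod_{m_{ij}>0}(1-x_i/x_j)^{-1}.
\]
If $P$ and $Q$ have no common root, multiplication
$\cA_P\otimes\cA_Q\to\cA_{P+Q}$ is an isomorphism. If they have exactly
one common root $(i,j)$, its kernel is generated by any nonzero element
of weight $x_i/x_j$ in the kernel.
\end{lemma}
\begin{proof}
The minors are the coordinates of the orbit map of the point
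$(\bigwedge_{a\in A}e_a)_{A\in D}$ in
$\bigoplus_{A}\bigwedge^{|A|}\CC^n$. Orbits of unipotent groups in affine
varieties are closed~\cite[Proposition~4.10]{Borel}, so
$\cA_D=\CC[\U/\mathsf H]$, where $\mathsf H$ is the stabilizer. This
subgroup is defined by $y_{ij}=0$ for the roots $(i,j)$ of $D$. It is
normalized by the diagonal matrices, so it is the product, in any order,
of the root subgroups it contains~\cite[Proposition~14.4]{Borel}. The
product of the other root subgroups then maps isomorphically onto
$\U/\mathsf H$. This proves the first two assertions.

Multiplication is surjective. Comparing graded dimensions, its kernel
is zero if there is no common root, and has character
$(x_i/x_j)\ch(\cA_P\otimes\cA_Q)$ if there is one. Since
$\cA_P\otimes\cA_Q$ is a domain, the stated principal ideal has the same
character.
\end{proof}

In particular, $f_{P+Q}=f_Pf_Q$ when there is no common root, as
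proved in~\cite[Theorem~3.1]{HMS}.

For $F\in\CC[\U]$ and $i<j$, let $\deg_{ij}F$ be the degree in
$\varepsilon$ of $F(Y(1+\varepsilon E_{ij}))$. This degree is additive
on products. The substitution changes $\Delta_A^X$ into
$\Delta_A^X\pm\varepsilon\Delta_{(A\setminus\{j\})\cup\{i\}}^X$ if
$(i,j)$ is a root of $A$, and fixes it otherwise. Hence the maximum of
$\deg_{ij}$ on $M_D$ is $m_{ij}$.

\subsection{Deleting and merging rows}
For $1\le i<j\le n$, the \emph{contraction} $D^{i,j}$ is obtained by
replacing rows $1,\ldots,i$ by their union and rows $j,\ldots,n$ by their
intersection. We attach to its rows the variables
$x_1,x_{i+1},\ldots,x_{j-1},x_n$. If $\mu_k$ denotes the multiplicity of
$0^k1^{n-k}$ in $D$, then
\begin{equation}\label{eq:tworow}
 f_{D^{k,k+1}}=[\mu_k+1]_\tau.
\end{equation}

\begin{lemma}\label{lem:rows}
\leavevmode
\begin{enumerate}
\item[(a)] Setting $t_k=0$ in $f_D$ gives $f_{D|[1,k]}f_{D|[k+1,n]}$.
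\item[(b)] Take successively the parts of $f_D$ of lowest degree in
$x_2,\ldots,x_i$, and then the parts of highest degree in
$x_{n-1},\ldots,x_j$. The result is a Laurent monomial times
$f_{D^{i,j}}$. In particular, a factor of $f_D$ lying in $\CC[\tau]$ is a
factor of every $f_{D^{i,j}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction to $\U_{[1,k]}\times\U_{[k+1,n]}$ kills the weight spaces
involving $t_k$ and is injective on the others. It maps $M_A$ onto
$M_{A|[1,k]}\otimes M_{A|[k+1,n]}$. This proves (a).

For (b), iteration and duality reduce us to merging rows $1$ and $2$.
Delete row $2$ and column $2$ of $Y$. In terms of the remaining matrix,
the part of $M_A$ of lowest $x_2$-degree is $M_{0w}$ for $A=00w$, is
$y_{12}M_{1w}$ for $A=01w$, and is $M_{1w}$ for $A=10w$ or $11w$. The
lowest part of $M_D$ is the product of these spaces.
\end{proof}

\subsection{Factors of a diagram character}
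For a polynomial $g$ and an interval $I=[i,j]$, let $g_I$ be obtained by
setting all variables other than $t_i,\ldots,t_{j-1}$ to zero. Thus
$(f_D)_I=f_{D|I}$.

\begin{lemma}\label{lem:factors}
Let $g$ be a factor of $f_D$.
\begin{enumerate}
\item[(a)] The coefficients of $g$ are algebraic integers, and
$g|_{t_k=0}=g_{[1,k]}g_{[k+1,n]}$.
\item[(b)] Every exponent vector of $g$, in the variables $x_i$, lies in
the cone spanned by those $e_i-e_j$ for which a positive power of
$x_i/x_j$ occurs in $g$. In particular, $g_{[1,n-1]}=g_{[2,n]}=1$ implies
$g\in\CC[\tau]$.
\item[(c)] $\deg_{t_{n-1}}g\le\deg_{t_{n-1}}g_{[2,n]}+\mu_1$.
\item[(d)] The polynomial $f_D$ is squarefree.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute $t_i=X^{N^i}$ with $N$ large enough to keep distinct
monomials distinct. Then $g$ becomes a product of terms $1-\xi X$, where
each $\xi$ is a root of a monic integer polynomial. This gives the first
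part of (a). The second follows from Lemma~\ref{lem:rows}(a), whose two
factors use disjoint variables.

The Newton polytope of $\chi_D$ is a Minkowski sum of matroid
polytopes~\cite{FMS}, so its normal fan coarsens the braid fan. The same
is true of the Newton polytope of $g$, which is a summand up to
translation. Its edges are therefore parallel to vectors $e_i-e_j$.
Considering the edges at the vertex $0$ gives (b).

For (c), note that the vertex maximizing a linear form with distinct
coefficients $c_i$ depends only on their order. Compare the orders
\[
 c_1<c_n<c_2<\cdots<c_{n-1},\qquad c_n<c_1<c_2<\cdots<c_{n-1}.
\]
The first vertex minimizes the exponent of $x_n$ in $g_{[2,n]}$, and the
second minimizes it in $g$. Both occur in the part of $g$ obtained by
maximizing the degrees in $x_{n-1},\ldots,x_2$ successively. By
Lemma~\ref{lem:rows}(b), this part divides $[\mu_1+1]_\tau$, up to a
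monomial. The two exponents thus differ by at most $\mu_1$.

Finally, suppose that $g\ne1$ and $g^2\mid f_D$. Restricting to a minimal
interval $I$ with $g_I\ne1$, we may assume by (b) that $g\in\CC[\tau]$.
Then $g^2$ divides~\eqref{eq:tworow}, which has simple roots. This
contradiction proves (d).
\end{proof}

\section{Blocks with one common root}\label{sec:one}

\subsection{The kernel of multiplication}
Call a column \emph{long} if it has the root $(1,n)$.

\begin{lemma}\label{lem:kernel}
Suppose that $(1,n)$ is the only common root of $P$ and $Q$, and let
$A\in P$ and $B\in Q$ be long. Then $A$ and $B$ are complementary on
$[2,n-1]$, and
\[
 f_{P+Q}=f_Pf_Q-\tau\ch\Psi
\]
for a graded space $\Psi$ with
$M_{P-A}\otimes M_{Q-B}\subseteq\Psi\subseteq\cA_P\otimes\cA_Q$.
For each root $(i,j)$ of $A$, the elements of $\Psi$ have
$\deg_{ij}<m_{ij}(P)$ in the first tensor factor. For each root $(i,j)$
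of $B$, they have $\deg_{ij}<m_{ij}(Q)$ in the second.
\end{lemma}
\begin{proof}
If $A$ and $B$ agreed in a row $1<k<n$, they would share $(1,k)$ or
$(k,n)$. So they are complementary, and $|A|+|B|=n$. Let $\phi(Y,Y')$ be
the determinant formed from the columns $A$ of $Y$ and the columns $B$
of a second generic matrix $Y'$. By Laplace expansion,
$\phi\in M_A\otimes M_B$. It has weight $\tau$, and it vanishes for
$Y=Y'$ because column $n$ is repeated.

For $Y'=1$ we get $\pm\Delta_A^X$, where $X=(A\setminus\{n\})\cup\{1\}$.
Since $|X\cap[k]|=|A\cap[k]|+1$ for $k<n$, the minor
$\Delta^X_{(A\setminus\{j\})\cup\{i\}}$ is nonzero for every root $(i,j)$
of $A$. Thus $\phi\ne0$, and $\deg_{ij}\phi=1$ in the first factor. The
same holds for the roots of $B$ in the second factor.

By Lemma~\ref{lem:algebra}, the kernel of $M_P\otimes M_Q\to M_{P+Q}$
is $\phi\Psi$, where
\[
 \Psi=\{\psi\in\cA_P\otimes\cA_Q:\phi\psi\in M_P\otimes M_Q\}.
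\]
This space contains $M_{P-A}\otimes M_{Q-B}$, and additivity of degrees
gives the bounds.
\end{proof}

\subsection{Diagrams with three rows}\label{sec:three}
Let $n=3$, and write $s=t_1$ and $t=t_2$. Denote the multiplicities of
\[
 010,\quad 011,\quad 001,\quad 101
\]
by $a,b,c,d$, respectively. Let $P$ consist of the first two kinds of
columns and $Q$ of the last two. With $p=y_{12}y_{23}-y_{13}$, we have
\[
 \cA_{011}=\CC[y_{12},p],\qquad \cA_{001}=\CC[y_{23},y_{13}].
\]
On the first ring, $\deg_{12}$ is the total degree and $\deg_{13}$ is the
degree in $p$. The space $M_P$ is cut out in it by $\deg_{12}\le a+b$ and
$\deg_{13}\le b$. Likewise, on the second ring $\deg_{23}$ is the total
degree, and $M_Q$ is cut out by $\deg_{23}\le c+d$ and $\deg_{13}\le c$.
Hence $f_P=T_{a,b}(s,t)$ and $f_Q=T_{d,c}(t,s)$, where
\[
 T_{a,b}(s,t)=\sum_{k=0}^b(st)^k[a+b+1-k]_s.
\]
For $b\ge1$ we have $T_{a,b}-st\,T_{a,b-1}=[a+b+1]_s$, and we put
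\[
 H_{a,b}(s,t)=T_{a,b}-T_{a,b-1}=s^{a+b}[b]_t+(st)^b[a+1]_s.
\]
If $b,c\ge1$, the two bounds on $\Psi$ in Lemma~\ref{lem:kernel}
coincide. Therefore
\[
 f_D=T_{a,b}(s,t)T_{d,c}(t,s)-st\,T_{a,b-1}(s,t)T_{d,c-1}(t,s),
\]
or equivalently
\begin{equation}\label{eq:three}
 (1-st)f_D=[a+b+1]_s[c+d+1]_t-st\,H_{a,b}(s,t)H_{d,c}(t,s).
\end{equation}
We shall also use that the lowest term in $t$ of $H_{d,c}(t,s)$ is
\begin{equation}\label{eq:lowH}
 t^cs^c\quad\text{if }d>0,\qquad\qquad t^c[c+1]_s\quad\text{if }d=0.
\end{equation}

\subsection{Factors in the first and last variables}

\begin{lemma}\label{lem:tau}
Let $n\ge3$, and suppose that $f_D$ has a nonconstant factor in
$\CC[\tau]$. Then every nontrivial column of $D$ has the form
$0^k1^{n-k}$, and $[1,3]$ is resonant.
\end{lemma}
\begin{proof}
Let $\zeta$ be a root of the factor. By~\eqref{eq:tworow} and
Lemma~\ref{lem:rows}(b),
\begin{equation}\label{eq:mu}
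 \zeta\ne1,\qquad \zeta^{\mu_k+1}=1\quad(1\le k<n).
\end{equation}
In particular, all $\mu_k$ are positive. The resonance of $[1,3]$ will
follow from~\eqref{eq:mu} once the columns are known to have the stated
form.

Let $n=3$, and suppose that $d>0$. Put $t=\zeta/s$ in~\eqref{eq:three}
and expand in decreasing powers of $s$. We obtain
\[
 s^{a+b}\bigl(1+(1+\zeta)s^{-1}+\cdots\bigr)
 =\zeta^{c+1}s^{a+b}(1+\zeta s^{-1}+\cdots)(1+\zeta s^{-1}+\cdots).
\]
This forces $\zeta=1$, a contradiction. So $d=0$, and dually $a=0$.

For general $n$, apply this to $D^{k-1,k+1}$ for all $1<k<n$. It follows
that every column beginning with $0$ or ending with $1$ is weakly
increasing. Suppose that some other nontrivial column occurs. It has the
form $1{*}0$ and has a root $(k,k+1)$ with $2\le k\le n-2$. The
nontrivial columns of the four-row diagram $D^{k-1,k+2}$ then form
$P+Q$, where $P$ consists of $0111,0011,0001$ with multiplicities
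$\mu_{k-1},\mu_k,\mu_{k+1}$, and $Q$ consists of $e\ge1$ copies of
$1010$.

Number these rows $1,2,3,4$. The only common root is $(2,3)$, so the
kernel in Lemma~\ref{lem:algebra} is generated by
$\phi=y_{23}\otimes1-1\otimes y_{23}$. The space $M_P$ consists of the
matrix coefficients of a lowest weight vector in an irreducible
$GL_4$-module. The annihilator of this vector in the enveloping algebra
of $\operatorname{Lie}\U$ is the left ideal generated by the powers
$E_{i,i+1}^{m_{i,i+1}(P)+1}$ \cite[Theorem~21.4]{Humphreys}. Thus $M_P$
is cut out in $\CC[\U]$ by $\deg_{i,i+1}\le m_{i,i+1}(P)$ for $i=1,2,3$,
and the analogous description holds for $M_{P-0011}$. Since
$\deg_{12}y_{23}=\deg_{34}y_{23}=0$ and $\deg_{23}y_{23}=1$, the kernel
of $M_P\otimes M_Q\to M_{P+Q}$ is
$\phi\,(M_{P-0011}\otimes M_{Q-1010})$. Hence
\[
 f_{P+Q}=[e+1]_{t_2}f_P-t_2[e]_{t_2}f_{P-0011}.
\]
The left side vanishes on $\tau=\zeta$. So does $f_P$, by~\eqref{eq:mu}
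and the bialternant formula for the Schur polynomial $\chi_P$. Therefore
$\tau-\zeta$ divides $f_{P-0011}$. Applying~\eqref{eq:mu} to $P-0011$
gives $\zeta^{\mu_k}=1$, which contradicts~\eqref{eq:mu} for $D$.
\end{proof}

\section{Adding the last row}\label{sec:last}

Let $n\ge3$ and put $z_i=y_{in}$, so that $z_n=1$. For $1\le r\le n-2$,
consider the columns
\[
 C_r=01^r0^{n-r-2}1,\qquad C_r'=01^r0^{n-r-1},\qquad
 C_r''=1^{r+1}0^{n-r-2}1.
\]
The space $J_r=M_{C_r''}$ is spanned by $z_{r+2},\ldots,z_n$. Expansion
along column $n$ gives
\begin{equation}\label{eq:split}
 M_{C_r}=M_{C_r'}J_r+\CC\delta_r,\qquad
 \delta_r=\Delta_{C_r}^{[r+1]}=\sum_{i=1}^{r+1}\pm\ell_iz_i.
\end{equation}
Here $\ell_1,\ldots,\ell_{r+1}$ are the nonzero minors of $C_r'$, and
$M_{C_r'}J_r$ is the span of the minors of $C_r$ other than $\delta_r$.
The weight of $\delta_r$ is $\tau$.

Throughout this section we assume the following.
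\begin{enumerate}
\item[(L)] The pair $(1,2)$ is a root of a component $K$ of $D|[1,n-1]$.
The columns of $D$ that contain $n$ and restrict to columns of $K$ form a
nonempty multiset $\mathcal C$ of columns $C_r$.
\end{enumerate}
Put $m=m_{12}$.

\begin{lemma}\label{lem:depth}
We have $f_D=f_K\Phi+\Theta$ with $\Phi,\Theta\in\ZZ[t_1,\ldots,t_{n-1}]$
and $\Theta\ne0$, where $\Theta$ has the following property. Let
$\Theta_0$ be the coefficient of the lowest power of $t_2$ in $\Theta$,
viewed as a polynomial in $t_3,\ldots,t_{n-1}$. One of its coefficients
$\theta(t_1)$ is, up to a power of $t_1$,
\begin{enumerate}
\item[(i)] a positive multiple of $[m]_{t_1}$, if some $C_r\in\mathcal C$
has $r\ge2$;
\item[(ii)] $[m]_{t_1}$, if all have $r=1$ and a word $10{*}1$ occurs in $D$;
\item[(iii)] $[m]_{t_1}[m_{2n}+1]_{t_1}$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ consist of the columns of $D$ that do not restrict to columns of
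$K$, and put
\[
 L=M_W\prod_{C_r\in\mathcal C}J_r,\qquad M^\circ=M_KL\subseteq M_D.
\]
Thus $M^\circ$ is spanned by the products of minors in which no column
of $\mathcal C$ contributes its $\delta_r$. The space $L$ lies in
$\mathcal R=\cA_{W|[1,n-1]}[z_1,\ldots,z_{n-1}]$, and multiplication is
injective on $M_K\otimes\mathcal R$ by Lemma~\ref{lem:algebra}. We may
therefore take $\Phi=\ch L$ and $\Theta=\ch(M_D/M^\circ)$.

Call the exponent of $t_2$ the \emph{depth}. It is the degree in the
variables $y_{1j},y_{2j}$ with $j\ge3$. Each $\delta_r$ has depth one, so
$M_D/M^\circ$ vanishes in depth zero. Put $u=y_{12}$, and let $S_k$ be
the space of polynomials in $u$ of degree at most $k$.

\smallskip
\noindent\textit{Case I: some $C_r\in\mathcal C$ has $r\ge2$.}
Let $\mathcal N$ be the free module over $\CC[y_{ij}:3\le i<j]$ with basis
$\eta_3,\ldots,\eta_n$. Identify the polynomials of depth one with
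$\CC[u]\otimes\CC^2\otimes\mathcal N$ by $y_{ij}=e_i\otimes\eta_j$ for
$i=1,2$. The minors of depth one of the columns $00w$, $10w$, and $01w$
span
\[
 \CC^2\otimes N_w,\qquad e_2\otimes N_w,\qquad (ue_2-e_1)\otimes N_w,
\]
respectively, for a graded subspace $N_w\subseteq\mathcal N$. A column
$11w$ has none. In depth zero, a column $01w$ contributes $S_1M_w$ and the
other columns contribute $M_w$, formed in rows $3,\ldots,n$. So the part
of $M_D$ of depth one has the form
\[
 S_m\CC^2\otimes N_{00}+S_me_2\otimes N_{10}
 +S_{m-1}(ue_2-e_1)\otimes N_{01}.
\]
The part of $M^\circ$ of depth one is the same, with $N_{01}$ replaced by
a subspace $N_{01}^\circ$. Modulo $N_{00}$, the last two summands are
independent, as their $e_1$-components show. In depth one, the quotient
$M_D/M^\circ$ is therefore
\[
 S_{m-1}(ue_2-e_1)\otimes(N_{01}+N_{00})/(N_{01}^\circ+N_{00}).
\]

To prove (i), it remains to show that this space is nonzero. Write
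$L=J_rL'$ with $r\ge2$, where $L'$ is the product of the other factors.
Among the elements of $L'$ of depth zero, choose $F$ of largest degree in
$z_3$. The element $\delta_rF\in M_D$ has depth one. If it lay in
$M^\circ\cong M_K\otimes L$, then~\eqref{eq:split} and the independence of
the $\ell_i\in M_K$ would give $z_3F\in J_rL'$. But $z_3F$ and $J_r$ have
depth zero, and $J_r$ does not involve $z_3$. This contradicts the choice
of $F$.

\smallskip
\noindent\textit{Case II: $\mathcal C$ consists of $e$ copies of $C_1$.}
Write $J=J_1$ and $\delta=\delta_1=uz_2-z_1$. Let $K_0$ be obtained from
$K$ by removing the restrictions of these $e$ columns. Then
\[
 M_D=\sum_{k=0}^eM^{(k)},\qquad
 M^{(k)}=\delta^kS_{e-k}J^{e-k}M_{K_0}M_W,\qquad M^{(0)}=M^\circ.
\]
Let $B$ be a column containing $n$. Expanding a determinant in which
column $n$ of $Y$ is repeated gives, for sets $X\subseteq[3,n]$ of the
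appropriate size,
\begin{align}
 z_1\Delta_B^X,\ z_2\Delta_B^X&\in JM_B,\label{eq:P1}\\
 z_1\Delta_B^{\{2\}\cup X}-z_2\Delta_B^{\{1\}\cup X}&\in JM_B.\label{eq:P2}
\end{align}
Let $B_1,\ldots,B_b$ be the columns of the form $00{*}1$. By (L), they and
the columns $10{*}1$ belong to $W$. By~\eqref{eq:P1}, a product in
$M^{(k)}$ with $k\ge1$ lies in $M^{(k-1)}$ if some $B_l$ contributes a minor
of depth zero. Hence $M_D/M^\circ$ is spanned by the products with $k\ge1$
in which every $B_l$ contributes a minor of positive depth. These have
depth at least $b+1$. In depth $b+1$ we must have $k=1$, depth one for
each $B_l$, and depth zero for all remaining factors.

Among these products, take those of largest total degree in
$t_3,\ldots,t_{n-1}$. In them, each factor $J$ contributes $z_3$, and
the rows used by each minor within $[3,n]$ form an initial segment. They
span the same space as the elements
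\begin{equation}\label{eq:top}
 u^j\,\delta\,G\prod_{l=1}^b\Delta_{B_l}^{\{i_l\}\cup X_l},
 \qquad 0\le j<m,\quad i_l\in\{1,2\},
\end{equation}
where $X_l=[3,|B_l|+1]$ and $G\ne0$ is a fixed polynomial in the $y_{ij}$
with $i\ge3$. The span of their images in $M_D/M^\circ$ accounts for the
whole coefficient of one monomial in $t_2,\ldots,t_{n-1}$.

By~\eqref{eq:P2}, the class of
$z_{i_0}\prod_l\Delta_{B_l}^{\{i_l\}\cup X_l}$ modulo $J\prod_lM_{B_l}$ is
symmetric in $i_0,\ldots,i_b$. So the image of~\eqref{eq:top} is symmetric
in $i_1,\ldots,i_b$.

If no word $10{*}1$ occurs, then $b=m_{2n}$, and the elements of $M^\circ$
have degree at most $b$ in $z_1,z_2$. The part of~\eqref{eq:top} of degree
$b+1$ in these variables is
\[
 \pm u^j\delta\,z_{i_1}\cdots z_{i_b}\,
 G\prod_l\Delta_{B_l\setminus\{n\}}^{X_l},
\]
and the last product is nonzero. Thus the $m(b+1)$ elements indexed by $j$
and the multiset $\{i_1,\ldots,i_b\}$ are independent modulo $M^\circ$.
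This proves (iii).

If a word $B=10{*}1$ occurs, then $\Delta_B^{\{2\}\cup X}=0$, so
\eqref{eq:P2} gives $z_2\Delta_B^{\{1\}\cup X}\in JM_B$. Together with the
symmetry above, this shows that~\eqref{eq:top} lies in $M^\circ$ unless
every $i_l$ is $1$. The remaining $m$ elements have independent
coefficients of $z_1^{b+1}$, whereas $M^\circ$ has degree at most $b$ in
$z_1$. This proves (ii).
\end{proof}

\begin{corollary}\label{cor:last}
Assume \textup{(L)}, and suppose that $[1,n]$ is not right resonant.
\begin{enumerate}
\item[(a)] The polynomial $f_K$ does not divide $f_D$.
\item[(b)] If $K$ has span $[1,2]$ and $f_D=gh$, then $g_{[1,2]}=1$ or
$h_{[1,2]}=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $Z$ be the set of roots of $[m+1]_{t_1}$. If $\zeta\in Z$ and $k$ is
prime to $m+1$, then $[k]_\zeta$ is a unit in the ring of algebraic
integers. In case (iii) of Lemma~\ref{lem:depth}, conditions (R1) and
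(R2) hold, so $m_{2n}+1$ is prime to $m+1$. Thus $\theta(\zeta)$ is always
nonzero, and it is a unit in cases (ii) and (iii).

If $f_K$ divided $f_D$, it would divide $\Theta$. Then $[m+1]_{t_1}$,
which divides $f_K|_{t_2=0}$, would divide $\Theta_0$. This proves (a).

In (b) we have $f_K=[m+1]_{t_1}$, and case (i) does not arise. Partition
$Z$ into the root sets $Z_g$ of $g_{[1,2]}$ and $Z_h$ of $h_{[1,2]}$. For
$\zeta\in Z_g$, set $t_1=\zeta$, so that $\Theta=gh$. Comparing lowest
coefficients in $t_2$ and using Lemma~\ref{lem:factors}(a), we see that
\[
 h_{[1,2]}(\zeta)=\prod_{\eta\in Z_h}(1-\zeta/\eta)
\]
divides $\theta(\zeta)$ in the algebraic integers. Hence each
$1-\zeta/\eta$ is a unit. It follows that $\zeta/\eta$ never has prime
power order for $\zeta\in Z_g$ and $\eta\in Z_h$.

Write the group $Z\cup\{1\}$ as the product of its Sylow subgroups. Any
two elements of $Z$ can be joined within $Z$ by changing one coordinate
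at a time: first make all coordinates of both elements nontrivial, and
then match them. Each step has a ratio of prime power order. Therefore
$Z_g$ or $Z_h$ is empty.
\end{proof}

\section{Irreducibility of the component characters}\label{sec:irred}

\subsection{The induction step}
Call a factorization $f_D=gh$ a \emph{grouping} if $g=f_P$ and $h=f_Q$,
where $D=P+Q$ and $P,Q$ have no common root. Since $f_D$ is squarefree,
$g$ determines which components lie in $P$. A grouping restricts to a
grouping on every interval.

Let $n\ge3$, and suppose that $f_{D|I}=g_Ih_I$ is a grouping for every
proper interval $I\subset[n]$. Color a root $(i,j)\ne(1,n)$ of $D$
\emph{red} if it belongs to the block of $g_{[i,j]}$, and \emph{blue} if it
belongs to that of $h_{[i,j]}$. By the preceding remarks, every proper
interval containing the root assigns it the same color.

\begin{proposition}\label{prop:step}
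In this situation, suppose that $f_D=gh$ is not a grouping. After
exchanging $g,h$ and dualizing if necessary, one of the following holds.
\begin{enumerate}
\item[(a)] The interval $[1,3]$ is resonant, and $h$ is a nonconstant
polynomial in $\tau$.
\item[(b)] The interval $[1,n]$ is right resonant, $(1,2)$ is red, and
$(2,n)$ is blue. Moreover, either $g$ does not involve $t_{n-1}$, or the
coefficients of $\tau$ in $g$ and $h$ have sum $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a nontrivial column red or blue if all its roots other than $(1,n)$
have that color, and \emph{mixed} otherwise. The roots of a column within
$[1,n-1]$ have one color, as do those within $[2,n]$. A mixed column has
roots in both intervals but none in $[2,n-1]$. It is therefore some $C_r$
with $1\le r\le n-3$.

If there are mixed columns, name the colors so that $(1,2)$ is red and
$(n-1,n)$ is blue. For each mixed $C_r$, the roots of $C_r'$ are then red
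and those of $C_r''$ are blue. Consequently,
\begin{equation}\label{eq:reach}
\begin{gathered}
 \text{a red column containing $n$ contains all of $[r+2,n]$,}\\
 \text{a blue column omitting $1$ omits all of $[1,r+1]$.}
\end{gathered}
\end{equation}

\smallskip
\noindent\textit{Case I: there are a long red column $A$ and a long blue
column $B$.}
Replace each mixed $C_r$ by the two columns $C_r'$ and $C_r''$. Write the
resulting diagram as $P+Q$, with the red and trivial columns in $P$ and
the blue columns in $Q$. Then Lemma~\ref{lem:kernel} applies. Call $k$ an
\emph{ascent} of a column if $(k,k+1)$ is one of its roots.

Suppose first that $A$ and $B$ have ascents $k$ and $l$, respectively,
with $|k-l|\ge2$. If there is a mixed column, then~\eqref{eq:reach} and
complementarity give $A=01^{n-1}$ and $B=0^{n-1}1$, so this supposition
holds with $k=1$ and $l=n-1$. Let $\mathfrak a$ be the ideal generated by
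the $t_i^2$ with $i\ne k,l$. We claim that
\begin{equation}\label{eq:moda}
 f_D\equiv f_{P+Q}\pmod{\mathfrak a}.
\end{equation}
Only the case with mixed columns needs proof. By~\eqref{eq:split},
$M_{P+Q}$ is spanned by the products of minors of $D$ in which no mixed
column contributes its $\delta_r$. Consider a product whose weight is
outside $\mathfrak a$ and in which a mixed $C_r$ does contribute
$\delta_r$. The weights of its other minors involve only $t_1$ and
$t_{n-1}$. Thus no second mixed column contributes a $\delta$, and $B$
contributes $1$ or $z_{n-1}$, both of which lie in $M_{C_r''}$. Since
$\delta_r\in M_{C_r'}M_B$, the product lies in $M_{P+Q}$. This
proves~\eqref{eq:moda}.

Put $m=m_{k,k+1}$ and $m'=m_{l,l+1}$; these numbers are the same for $D$
and $P+Q$. The elements of $\cA_P\otimes\cA_Q$ whose weights involve only
$t_k,t_l$ are the polynomials in $y_{k,k+1}\otimes1$ and
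$1\otimes y_{l,l+1}$. On them the two bounds of Lemma~\ref{lem:kernel}
coincide, so
\[
 gh\equiv f_Pf_Q-\tau[m]_{t_k}[m']_{t_l}\pmod{\mathfrak a}.
\]
View each of these polynomials $F$ as a power series in the $t_i$ with
$i\ne k,l$, with constant term $F_0\in\CC[t_k,t_l]$. Let $\rho(F)$ be the
coefficient of $\prod_{i\ne k,l}t_i$ in $\log(F/F_0)$. It is additive on
products, depends only on $F$ modulo $\mathfrak a$, and lies in
$\CC[t_k,t_l,F_0^{-1}]$. We obtain
\[
 \frac{t_k[m]_{t_k}}{[m+1]_{t_k}}\cdot\frac{t_l[m']_{t_l}}{[m'+1]_{t_l}}
 =\bigl(\rho(f_P)-\rho(g)\bigr)+\bigl(\rho(f_Q)-\rho(h)\bigr).
\]
Now $g_0=(f_P)_0=[m+1]_{t_k}$ and $h_0=(f_Q)_0=[m'+1]_{t_l}$. The first
summand on the right is thus a polynomial in $t_l$, and the second is a
polynomial in $t_k$. Take the residue in $t_k$ at a root of $[m+1]_{t_k}$,
and then the residue in $t_l$ at a root of $[m'+1]_{t_l}$. The right side
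gives zero and the left side does not, a contradiction.

So there are no such ascents and no mixed columns, and $D=P+Q$. Each of
$1$ and $n-1$ is an ascent of exactly one of $A,B$. If $n\ge4$, both must
belong to the same column, and the other column has an ascent adjacent to
both. This forces $n=4$. Up to exchanging colors, two possibilities
remain.

\smallskip
\noindent\textit{Case Ia: $n=3$, $A=011$, and $B=001$.}
Use the notation of Section~\ref{sec:three}. Dualizing and exchanging
colors if necessary, assume that $b\le c$. We have $g(0,t)=1$ and
$h(s,0)=1$. Lemma~\ref{lem:factors}(c) gives $\deg_tg\le b\le c$.
By~\eqref{eq:three} and~\eqref{eq:lowH}, the coefficients of
$1,t,\ldots,t^c$ in $f_D$ are divisible by $[a+b+1]_s$. Since $h$ is
invertible in $\CC[s][[t]]$, the same holds for $g$. Hence $[a+b+1]_s$
divides $g$, and therefore $f_D$. The coefficient of $t^{c+1}$
in~\eqref{eq:three} now shows that $d=0$ and that $a+b+1$ divides $c+1$.
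So $[1,3]$ is right resonant.

\smallskip
\noindent\textit{Case Ib: $n=4$, $A=0101$, and $B=0011$.}
The red roots are $(1,2),(3,4)$, and the blue roots are
$(1,3),(2,3),(2,4)$. The red columns are therefore among $0101,0100,1101$,
and the blue columns among $0011,0010,1011,1010$. Let $c$ and $d$ count
the words $001$ and $101$ in $D|[1,3]$. Put $m=m_{12}$, and set
$t_1=\zeta$, a primitive $(m+1)$st root of unity.

The algebra $\cA_P$ is the polynomial ring in $y_{12},y_{34},\delta_1$,
so~\eqref{eq:split} gives $f_P\equiv\tau[m]_\zeta$ modulo $t_3^2$. Modulo
$t_3$ we have $h\equiv f_Q\equiv T_{d,c}(t_2,\zeta)$. On the weights not
involving $t_3$, the bounds of Lemma~\ref{lem:kernel} again coincide, so
$\ch\Psi\equiv[m]_\zeta T_{d,c-1}(t_2,\zeta)$ modulo $t_3$. Hence
\[
 gh\equiv\tau[m]_\zeta H_{d,c}(t_2,\zeta)\pmod{t_3^2}.
\]
By Lemma~\ref{lem:factors}(b), the exponents of $g$ lie in the cone
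spanned by those of $t_1,t_3,t_1t_2t_3$. In each monomial of $g$, the
exponent of $t_2$ is thus at most that of $t_3$. Since $g|_{t_2=0}$
vanishes at $t_1=\zeta$, we get $g\equiv\lambda\tau$ modulo $t_3^2$ for a
constant $\lambda$. Therefore
\[
 \lambda\,T_{d,c}(t_2,\zeta)=[m]_\zeta H_{d,c}(t_2,\zeta).
\]
Setting $t_2=0$ gives $\lambda=0$. By~\eqref{eq:lowH}, $d=0$ and $m+1$
divides $c+1$. In particular, $1011$ does not occur, and the dual
argument excludes $0010$. So $c=m_{24}$, and $[1,4]$ is right resonant.

\smallskip
In Cases Ia and Ib, $(1,2)$ is red and $(2,n)$ is blue. By
Lemma~\ref{lem:factors}(a), both $g-f_P$ and $h-f_Q$ are divisible by
every $t_k$, hence by $\tau$. By Lemma~\ref{lem:kernel}, their
coefficients of $\tau$ have sum $-1$. In both cases
Lemma~\ref{lem:algebra} shows that $\tau$ has coefficient $1$ in $f_P$ and
in $f_Q$. Thus (b) holds.

\smallskip
\noindent\textit{Case II: Case I does not apply, and no column is mixed.}
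The red block $P$ and the blue block $Q$ have no common root, so
$gh=f_Pf_Q$. Since the factorization is not a grouping, we may assume that
$h$ and $f_P$ have a nonconstant common factor $q$. For a proper interval
$I$, the polynomial $q_I$ divides both $h_I=f_{Q|I}$ and $f_{P|I}$, so
$q_I=1$ by Lemma~\ref{lem:factors}(d). Hence $q\in\CC[\tau]$. By
Lemma~\ref{lem:tau}, $[1,3]$ is resonant and all nontrivial columns are
long. They all lie in $P$, so $h_I=1$ for every proper $I$. By
Lemma~\ref{lem:factors}(b), (a) holds.

\smallskip
\noindent\textit{Case III: Case I does not apply, and some $C_r$ is mixed.}
Suppose that a red column contains $n$ and a blue column omits $1$. Both
are nontrivial, so by~\eqref{eq:reach} the first omits a row $i\le r+1$,
the second contains a row $j\ge r+2$, and they share the root $(i,j)$.
This root must be $(1,n)$, which puts us in Case I. After dualizing and
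exchanging colors if necessary, we may therefore assume that no red
column contains $n$.

Then no root $(i,n)$ is red, and the word $01^{n-1}$ does not occur. By
Lemma~\ref{lem:factors}(c), $g$ does not involve $t_{n-1}$. Hence
$g=g_{[1,n-1]}$ is divisible by $f_K$, where $K$ is the component of
$D|[1,n-1]$ with the root $(1,2)$. The columns that contain $n$ and
restrict to columns of $K$ are exactly the mixed columns, so (L) holds.
By Corollary~\ref{cor:last}(a), $[1,n]$ is right resonant. By (R3),
$(2,n)$ is a root, and it must be blue. Thus (b) holds.
\end{proof}

\subsection{Diagrams without resonance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis passes to each component $K$ of $D|I$, for any interval
$I$. Indeed, if $[i,j]$ is right resonant for $K$, then $(i,i+1)$ and
$(i+1,j)$ are roots of $K$. Conditions (R1)--(R3) concern only the columns
with one of these roots, and all such columns lie in $K$. So $[i,j]$ is
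right resonant for $D$.

We may therefore assume that $D$ is a single component with span $[n]$,
where $n\ge3$, and argue by induction on $n$. Let $f_D=gh$. We show first
that this is a grouping on $I=[1,n-1]$. It suffices to check that $f_K$
divides $g_I$ or $h_I$ for every component $K$ of $D|I$.

If $K$ spans at least three rows, then $f_K$ is irreducible by induction.
Suppose that its span is $[k,k+1]$. Then $f_K=f_{D|[k,k+1]}$, and it is
enough to show that $g_{[k,k+1]}=1$ or $h_{[k,k+1]}=1$.

If $k=1$, some column with the root $(1,2)$ contains $n$, since otherwise
these columns would form a component of $D$ with span $[1,2]$. So (L)
holds, and Corollary~\ref{cor:last}(b) applies. If $k\ge2$, let $K'$ be
the component of $D|[2,n]$ with the root $(k,k+1)$. If its span were also
$[k,k+1]$, the columns with this root would again form a component of $D$
spanning two rows. Hence $f_{K'}$ is irreducible by induction, and it
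divides $g_{[2,n]}$ or $h_{[2,n]}$. Restricting to $[k,k+1]$ proves the
claim.

By duality, the factorization is also a grouping on $[2,n]$, and hence on
every proper interval. Both alternatives in Proposition~\ref{prop:step}
require a resonant interval. So $f_D=gh$ is a grouping, and $g=1$ or
$h=1$ because $D$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Clearly (i) implies (ii). If three rows violate (iii), they carry a single
component spanning all three. In the notation of Section~\ref{sec:three},
we may assume by duality that $d=0$. Then $H_{0,c}(t,s)=t^c[c+1]_s$, and
$[a+b+1]_s$ and $[c+1]_s$ have a common root $\zeta$. By~\eqref{eq:three},
$s-\zeta$ divides the normalized character. It is a proper divisor, since
the character involves $t$. So (ii) implies (iii).

If $[i,j]$ is right resonant, the rows $i,i+1,j$ violate (iii). Condition
(iii) is self-dual and passes to every $D|S$. It therefore implies that no
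$D|S$ has a resonant interval, and Theorem~\ref{thm:main} gives (i).
\end{proof}

\begin{corollary}
Let $D$ be a uniformly random set of boxes in an $n\times n$ grid, with
$n\ge3$. With probability at least $1-4\binom n3(7/8)^n$, the character
$\chi_D$ is a monomial times an irreducible polynomial over $\CC$.
\end{corollary}
\begin{proof}
With at least this probability, each triple of rows contains all four
words $010,011,001,101$. Then there is no resonant interval. Every
nontrivial column has an ascent, and columns with a common ascent are
adjacent. The words $011$ and $001$ in rows $k,k+1,k+2$ join the ascent
$k$ to the ascent $k+1$. So there is one component, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Tensor factors of flagged Weyl modules}\label{sec:tensor}

We show that neither alternative in Proposition~\ref{prop:step} can come
from a tensor product. Say that a space of functions is \emph{constant
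on} $\U_{ij}$ if all its elements are. A $\Bor$-submodule of $\CC[\U]$ is
stable under left translation, so it is constant on $\U_{ij}$ exactly when
its elements are invariant under right translation by $\U_{ij}$. If it is
not constant there, its restriction to $\U_{ij}$ contains $y_{ij}$, and
$x_i/x_j$ occurs in its character.

\begin{lemma}\label{lem:heis}
Let $n\ge3$, and let $V,V'\subseteq\CC[\U]$ be $\Bor$-submodules with
$VV'=M_D$. Suppose that $V$ is constant on $\U_{2n}$ and $V'$ is constant
on $\U_{12}$. Then $V$ is nonconstant on $\U_{1n}$ if and only if a word
$01{*}1$ occurs in $D$, and $V'$ is nonconstant on $\U_{1n}$ if and only
if a word $00{*}1$ occurs.
\end{lemma}
\begin{proof}
Restricting to $\U_{\{1,2,n\}}$, we may assume that $n=3$ and use the
notation of Section~\ref{sec:three}. By Lemma~\ref{lem:algebra},
$V\subseteq\CC[y_{12},p]$ and $V'\subseteq\CC[y_{23},y_{13}]$. For each
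degree function used below, the maximum on $M_D$ is the sum of the maxima
on $V$ and $V'$.

Applied to $\deg_{23}$, this shows that $V'$ has total degree $c+d$. The
degree in the pair $y_{13},y_{23}$ has maximum $b+c+d$ on $M_D$, so $V$
has degree $b$ in $p$. Thus the maximum of $\deg_{13}$ is $b$ on $V$.
Since it is $b+c$ on $M_D$, it is $c$ on $V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
After a twist, we have $V\otimes V'\cong M_D$. The $\U$-invariants of $M_D$
are the constants, so $V^{\U}$ and $V'^{\U}$ are lines. Twist both factors
so that these lines have weight $1$. Tensoring with the invariant line of
the other factor identifies $V$ and $V'$ with submodules of $M_D$
containing $1$. A $\Bor$-map into $\CC[\U]$ is determined by its composite
with evaluation at the identity, and hence by its restriction to the
space of weight $1$. In $V\otimes V'$ this space is spanned by
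$1\otimes1$. The given isomorphism is therefore multiplication, up to a
scalar.

We prove by induction on $n$ that $V=M_P$ and $V'=M_Q$, where $D=P+Q$ and
$P,Q$ have no common root. For $n=1$ there is nothing to prove. For
$n=2$, injectivity of multiplication prevents both factors from containing
$y_{12}$, so one of them is $\CC$.

Let $n\ge3$, and put $g=\ch V$ and $h=\ch V'$. For a proper interval $I$,
the weight spaces supported on $I$ give a tensor factorization of
$M_{D|I}$, to which the induction applies. So $f_D=gh$ is a grouping on
every proper interval. Moreover, for $(i,j)\ne(1,n)$, the module $V$ is
nonconstant on $\U_{ij}$ exactly when $(i,j)$ is a red root, and $V'$ is
nonconstant there exactly when it is a blue root.

Suppose that $f_D=gh$ is not a grouping. In alternative (a) of
Proposition~\ref{prop:step}, $V'$ is constant on every $\U_{k,k+1}$. These
subgroups generate $\U$, so $V'=\CC$, a contradiction. In alternative (b),
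conditions (R1)--(R3) provide words of both forms $01{*}1$ and $00{*}1$. By
Lemma~\ref{lem:heis}, $\tau$ has a positive integer coefficient in both
$g$ and $h$. This contradicts the last assertion of (b).

Hence $g=f_P$ and $h=f_Q$ for a grouping $D=P+Q$. We claim that $V$ is
constant on $\U_{ij}$ whenever $(i,j)$ is not a root of $P$. Only $(1,n)$
needs to be checked. Suppose that $P$ has no long column and that $V$ is
nonconstant on $\U_{1n}$. Since $\U_{1n}$ is the commutator of $\U_{12}$
and $\U_{2n}$, one of $(1,2),(2,n)$ is a red root. Since $V\subseteq M_D$,
there is a long column. It lies in $Q$, so the other of these two pairs is
a blue root. Lemma~\ref{lem:heis}, with the factors exchanged if
necessary, now provides a long column having the red root. That column
lies in $P$, a contradiction.

By Lemma~\ref{lem:algebra}, $V\subseteq\cA_P$. Under
$\cA_D\cong\cA_P\otimes\cA_Q$ we have $M_D=M_P\otimes M_Q$, so
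$V\subseteq\cA_P\cap M_D=M_P$. The characters agree, and thus $V=M_P$. In
the same way $V'=M_Q$. Applying the result repeatedly gives the assertion
about prime tensor factors.
\end{proof}

\end{document}
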